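\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\n}{\mathbb{N}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\up}{^{\uparrow}}

\begin{document}

\title[Generic actions]{Generic actions on the Cantor set: finite generation and free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a countable group with a generic action on the Cantor set has a finitely generated subgroup containing a positive power of every element. This answers Doucha's question on finite generation for all groups that are not periodic over a finitely generated subgroup. We also determine which free products have a generic action. This happens exactly when each factor is finitely generated, has a generic action, and carries a subshift of finite type with a symbol that appears, but never twice in one configuration. The case of infinite cyclic factors gives Kwiatkowska's theorem that the group of homeomorphisms of the Cantor set has ample generics.
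\end{abstract}
\maketitle

\section{Introduction}

Let $H(2^\n)$ be the group of homeomorphisms of the Cantor set. For a countable group $G$, the homomorphisms from $G$ to $H(2^\n)$ form a closed subset $\Rep(G)$ of $H(2^\n)^G$, on which $H(2^\n)$ acts by conjugation. A point with a comeager orbit is called a \emph{generic action} of $G$. Groups that have one are also said to have the \emph{strong topological Rokhlin property}. For the free group $F_m$ we have $\Rep(F_m)=H(2^\n)^m$, so a generic action of $F_m$ is a generic $m$-tuple of homeomorphisms.

The following groups have a generic action:
\begin{enumerate}
\item $\mathbb Z$ (Kechris and Rosendal \cite{KR}, see also Akin, Glasner, and Weiss \cite{AGW});
\item $F_m$ for every finite $m$, that is, $H(2^\n)$ has ample generics (Kwiatkowska \cite{Kw});
\item free products of finitely many finite or cyclic groups (Doucha \cite{D}).
\end{enumerate}
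The following groups have none:
\begin{enumerate}
\item $\mathbb Z^d$ for $d\geq 2$ (Hochman \cite{Ho});
\item finitely generated nilpotent groups that are not virtually cyclic (Doucha \cite{D});
\item recursively presented groups with a subshift of finite type of nonzero Medvedev degree (Carrasco-Vargas \cite{CV}).
\end{enumerate}

The groups on the first list are finitely generated, and they are built by taking free products. We study the role of each of these two features.

Doucha asked whether finite generation is necessary. He confirmed this for a class that includes Hall's universal group and all groups with infinitely generated center \cite{D}. Doucha, Melleray, and Tsankov \cite{DMT} confirmed it for amenable groups. Our first theorem makes no assumption on the group.

\begin{theorem}\label{roots}
Let $G$ be a countable group with a generic action. Then $G$ is finitely generated up to roots: there is a finitely generated $H\leq G$ such that every element of $G$ has a positive power in $H$.
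\end{theorem}

Say that a group \emph{has a special symbol} if it carries a subshift of finite type in which some symbol appears, but never twice in one configuration. Equivalently, the subshift of $\{0,1\}$-valued configurations with at most one $1$ is sofic. The notion is due to Dahmani and Yaman \cite{DY}, who showed that hyperbolic groups have a special symbol. Finite groups and $\mathbb Z$ clearly have one. Our second theorem says that this is exactly the extra condition required for free products.

\begin{theorem}\label{free}
Let $G_0$ and $G_1$ be nontrivial countable groups. Then $G_0*G_1$ has a generic action if and only if each $G_i$ is finitely generated, has a generic action, and has a special symbol. In that case $G_0*G_1$ has a special symbol as well.
\end{theorem}

Starting from $\mathbb Z$ and finite groups, this recovers the results of \cite{Kw} and \cite{D} on the first list. Since $\Rep(G*F_m)=\Rep(G)\times H(2^\n)^m$, it also tells us when ample generics persist in the presence of an action of $G$.

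\begin{corollary}\label{freecor}
Let $G$ be a nontrivial countable group.
\begin{enumerate}
\item $G*F_m$ has a generic action for one $m\geq 1$ if and only if it has one for every $m\geq 1$.
\item If $G$ is finitely generated and recursively presented, and its word problem is unsolvable, then no free product of $G$ with a nontrivial countable group has a generic action.
\end{enumerate}
\end{corollary}

Theorem \ref{roots} is part of the following stronger statement, which also gives information about torsion groups.

\begin{theorem}\label{more}
Suppose that a countable group $G$ has a generic action and is not finitely generated. Then $G$ is not locally finite, and every amenable normal subgroup of $G$ is locally finite. Moreover, there is a finitely generated $H\leq G$ such that:
\begin{enumerate}
\item every infinite finitely generated subgroup of $G$ has infinite intersection with $H$;
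\item no finitely generated subgroup of $G$ that contains $H$ has a special symbol.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{examples}
The following countable groups have no generic action:
\begin{enumerate}
\item groups that map onto an abelian group of infinite rational rank, or onto $\mathrm{PSL}_n(K)$, where $n\geq2$ and the field $K$ is not algebraic over a finite field;
\item direct sums of infinitely many infinite finitely generated groups;
\item unions of strictly increasing sequences of hyperbolic groups.
\end{enumerate}
\end{corollary}

We do not settle Doucha's question in full. An infinitely generated group that satisfies all the conclusions of Theorem \ref{more} is not ruled out. We also do not decide whether a finitely generated group with a generic action must have a special symbol. By Theorem \ref{free}, this is equivalent to the class of finitely generated groups with a generic action being closed under free products.

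Our tool is Doucha's translation of genericity into symbolic dynamics, which we recall in Section \ref{sback}. A generic action provides local rules that determine a subshift uniquely. On the other hand, solutions of local rules can be chosen independently on different cosets of a subgroup, and on different branches of a tree. Both theorems come from comparing these two facts. In Section \ref{sroots} we show that, over an infinitely generated group, a nonempty closed set cut out by additional local rules must have interior, and we deduce Theorems \ref{roots} and \ref{more}. In Section \ref{sfree} we prove Theorem \ref{free}. There the special symbol marks, in each coset of a factor, the one direction in which a choice remains.

\section{Generic actions and subshifts}\label{sback}

All alphabets are finite. A countable group $G$ acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. A \emph{subshift} is a nonempty closed invariant subset of $A^G$. For $F\subseteq G$ we write $X|F=\{x|F\colon x\in X\}$. A \emph{pattern} is an element $p\in A^F$ with $F$ finite. It \emph{appears in $x$ at $g$} if $x(gf)=p(f)$ for all $f\in F$.

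A subshift $Y$ is of \emph{finite type} (an \emph{SFT}) if there is a finite set $F\ni1$, called a \emph{window}, such that $Y$ consists of all $y$ with $(g^{-1}y)|F\in Y|F$ for every $g$. A map $\phi\colon B\to A$ between alphabets is applied to configurations coordinatewise.

For $K\leq G$ and a subshift $Z\subseteq A^K$, let
\[
Z\up=\{x\in A^G\colon (g^{-1}x)|K\in Z\text{ for all }g\in G\}.
\]
A point of $Z\up$ is obtained by choosing a point of $Z$ independently on each left coset of $K$. If $K$ contains a window of an SFT $Y\subseteq B^G$, then
\begin{equation}\label{ind}
Y=(Y|K)\up\quad\text{and}\quad \phi(Y)=(\phi(Y)|K)\up .
\end{equation}

Let $Y\subseteq B^G$ be an SFT and let $\phi\colon B\to A$. We call $(Y,\phi)$ an \emph{isolating pair} if there is a finite $E\subseteq G$ such that $\phi(Y')=\phi(Y)$ for every subshift $Y'\subseteq Y$ with $Y'|E=Y|E$. We then say that $E$ is a \emph{witness}. Any larger finite set is also a witness, and $(Y,\theta\circ\phi)$ is again isolating for every map of alphabets $\theta$. The images $\phi(Y)$ of isolating pairs are the \emph{projectively isolated} subshifts of \cite{D}.

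\begin{theorem}[Doucha, \cite{D}]\label{doucha}
A countable group $G$ has a generic action if and only if for every subshift $X\subseteq A^G$ and every finite $F\subseteq G$ there is an isolating pair $(Y,\phi)$ with $\phi(Y)|F=X|F$.
\end{theorem}

If $X$ is an SFT and $F$ is a window for it, then the pair given by Theorem \ref{doucha} satisfies $\phi(Y)\subseteq X$, and every symbol that appears in $X$ appears in $\phi(Y)$. We will mostly use the theorem in this form.

\section{A group with a generic action is finitely generated up to roots}\label{sroots}

Throughout this section, until the final proofs, $G$ is a countable group that has a generic action and is not finitely generated.

The minimality in the next proposition and the nonamenability in Lemma \ref{paths} are, as far as we know, due to Doucha, Melleray, and Tsankov \cite{DMT}. We prove them in the form we need.

\begin{proposition}\label{onto}
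Let $(Y,\phi)$ be an isolating pair over $G$ and let $X=\phi(Y)$. Then $\phi(Y')=X$ for every subshift $Y'\subseteq Y$. In particular, $X$ is minimal.
\end{proposition}

\begin{proof}
Let $E$ be both a window and a witness. Suppose that a pattern $p\in X|F$ does not appear in $\phi(Y')$. Let $K$ be the subgroup generated by $E\cup F$, so that $K\neq G$.

Let $Y''$ be the set of $y\in Y$ such that $(g^{-1}y)|K\in Y'|K$ for all $g$ outside at most one left coset of $K$. This is a subshift. By \eqref{ind} we have $Y''|K=Y|K$, and hence $\phi(Y'')=X$. In a point of $\phi(Y'')$, all appearances of $p$ lie in a single coset of $K$. But by \eqref{ind}, $X$ has a point in which $p$ appears in two different cosets. This is a contradiction.

For minimality, apply the first statement to $Y\cap\phi^{-1}(X')$, where $X'$ is a subshift of $X$.
\end{proof}

\begin{proposition}\label{synd}
Let $W$ be an SFT over $G$ and let $d$ be a symbol that appears in $W$. There are a subshift $W'\subseteq W$ and a finite $T\subseteq G$ such that every point of $W'$ takes the value $d$ somewhere on $T$.
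\end{proposition}

\begin{proof}
By Theorem \ref{doucha} and Proposition \ref{onto}, $W$ contains a minimal subshift $W'$ in which $d$ appears. The translates of $\{w\in W'\colon w(1)=d\}$ cover $W'$, so finitely many of them do.
\end{proof}

Together, these two propositions strongly restrict the closed subsets of $X$ that can be described by local rules.

\begin{proposition}\label{interior}
Let $(Y,\phi)$ be an isolating pair, let $X=\phi(Y)$, and let $W\subseteq Y\times\{0,1\}^G$ be an SFT. If the set
\[
C=\{\phi(y)\colon (y,w)\in W\text{ for some $w$ with }w(1)=1\}
\]
is nonempty, then it has nonempty interior in $X$.
\end{proposition}

\begin{proof}
Some symbol of the form $(b,1)$ appears in $W$. Take $W'$ and $T$ for this symbol from Proposition \ref{synd}. The projection of $W'$ to the first coordinate is a subshift of $Y$, so by Proposition \ref{onto} it is mapped onto $X$. Thus every $x\in X$ equals $\phi(y)$ for some $(y,w)\in W'$. We have $w(t)=1$ for some $t\in T$, and then $t^{-1}x\in C$. So $X$ is the union of the finitely many closed sets $tC$, and $C$ has interior.
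\end{proof}

Next we select the isolating pair to which Proposition \ref{interior} will be applied.

\begin{lemma}\label{paths}
The group $G$ is not locally finite, and its amenable normal subgroups are locally finite. There are an isolating pair $(Y,\phi)$ and a finitely generated $H\leq G$ containing a window of $Y$ such that $\phi(Y)|H$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $G$ is locally finite. Take an isolating pair $(Y,\phi)$ such that two symbols appear in $X=\phi(Y)$, and a finite subgroup $H$ containing a window. Let $K\geq H$ be finite. By \eqref{ind} and the minimality of $X$, the $K$-subshift $X|K$ is minimal, so it has at most $|K|$ points. By \eqref{ind} it also has at least $2^{[K:H]}$ points. This is impossible when $[K:H]$ is large.

Now let $S$ be a finite set generating an infinite subgroup $L$, with $S=S^{-1}$. Let $W$ be the SFT of all pairs of functions $\mathrm{in},\mathrm{out}\colon G\to S\sqcup\{*\}$ such that, for $g\in G$ and $s\in S$,
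\[
\mathrm{out}(g)=s\iff \mathrm{in}(gs)=s,
\qquad
\mathrm{in}(g)\neq *\ \Longrightarrow\ \mathrm{out}(g)\neq *.
\]
Call a symbol a \emph{source} if it has $\mathrm{in}=*$ and $\mathrm{out}\neq*$. The Cayley graph of $L$ contains an infinite path without repeated vertices. Recording its steps, and putting $(*,*)$ elsewhere, shows that a source appears in $W$.

For every $L$-invariant probability measure on $W$, the first rule shows that the events $\mathrm{out}(1)\neq*$ and $\mathrm{in}(1)\neq*$ have the same measure. By the second rule, the event that there is a source at $1$ is then null. The same computation applies to $W|K$ for any subgroup $K\geq L$.

Take an isolating pair with $X=\phi(Y)\subseteq W$ such that a source appears in $X$. Let $H$ be generated by $S$ and a window of $Y$. If $X|H$ were finite, its uniform measure would contradict the previous paragraph.

Finally, suppose that $L$ lies in an amenable normal subgroup $N$. Take an $N$-invariant probability measure on $X$. All its $G$-translates are $N$-invariant. Since $X$ is minimal, one of them gives positive measure to the event that there is a source at $1$. This is again a contradiction.
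\end{proof}

Fix $(Y,\phi)$ and $H$ as in Lemma \ref{paths}, and let $X=\phi(Y)$.

\begin{proposition}\label{subgroup}
Let $L\leq G$ be finitely generated, and suppose that $M=L\cap H$ has infinite index in $L$. Then $M$ acts minimally on $X|H$.
\end{proposition}

\begin{proof}
Suppose that $Z$ is a nonempty proper closed $M$-invariant subset of $X|H$. Choose a finite $F\subseteq H$ and a pattern $q\in (X|F)\setminus(Z|F)$. Fix $z\in Z$. Since $Z$ is $M$-invariant, $q$ does not appear in $z$ at any element of $M$.

Let $S$ be a finite generating set of $L$. Let $W$ consist of all $(y,w)\in Y\times\{0,1\}^G$ such that, for every $g\in G$:
\begin{enumerate}
\item $w(gs)=w(g)$ for all $s\in S$;
\item if $w(g)=1$, then $q$ does not appear in $\phi(y)$ at $g$.
\end{enumerate}
This is an SFT. If $w(1)=1$, then $w=1$ on $L$, and the indicator function of $L$ satisfies (1). So the set in Proposition \ref{interior} is
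\[
C=\{x\in X\colon q\text{ does not appear in $x$ at any element of }L\}.
\]

Let $l_1,l_2,\ldots$ represent the left cosets of $M$ in $L$. The cosets $l_nH$ are pairwise distinct. By \eqref{ind} there is $x\in X$ with $x(l_nh)=z(h)$ for all $n$ and all $h\in H$. This $x$ lies in $C$, so $C$ is nonempty.

Now take any $x\in C$ and any finite $F'\subseteq G$. Some coset $l_nH$ is disjoint from $F'$. By \eqref{ind} we can change $x$ on that coset alone so that $q$ appears at $l_n$. The new point lies in $X\setminus C$ and agrees with $x$ on $F'$. Hence $C$ has empty interior, which contradicts Proposition \ref{interior}.
\end{proof}

\begin{proposition}\label{nospecial}
No finitely generated $K$ with $H\leq K\leq G$ has a special symbol.
\end{proposition}

\begin{proof}
Suppose that $d$ is a special symbol of an SFT $U$ over $K$. Apply Proposition \ref{synd} to $U\up$ and $d$, and take any point $w$ of the resulting subshift. Then $w$ takes the value $d$ at most once on each left coset of $K$, and at least once on each set $gT$.

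Choose $t_1,\ldots,t_r$ in distinct left cosets of $K$ and a finite $F\subseteq K$ with $T\subseteq\bigcup_j t_jF$. Fix $z\in X|K$. As $X|K$ is infinite, it contains a point different from all $f^{-1}z$ with $f\in F$. So there is a pattern $p$, supported in $K$, that appears in $X$ but does not appear in $z$ at any element of $F$. By \eqref{ind} there is $x\in X$ with $x(t_jk)=z(k)$ for all $j$ and all $k\in K$. The pattern $p$ does not appear in $x$ at any element of $T$.

Each coset of $K$ contains at most one $g$ with $w(g)=d$. So, by \eqref{ind} again, there is $y\in Y$ such that $p$ appears in $\phi(y)$ at every such $g$. Let $Y'$ be the orbit closure of $y$. In every point of $\phi(Y')$, the pattern $p$ appears at some element of $T$. Thus $x\notin\phi(Y')$, which contradicts Proposition \ref{onto}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{more}]
The first assertions are in Lemma \ref{paths}, and (2) is Proposition \ref{nospecial}. For (1), let $L$ be infinite and finitely generated. If $L\cap H$ has finite index in $L$, it is infinite. Otherwise it acts minimally on the infinite space $X|H$ by Proposition \ref{subgroup}, and so it is infinite in this case too.
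\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
If $G$ is finitely generated, take $H=G$. Otherwise, apply Theorem \ref{more}(1) to the infinite cyclic subgroups of $G$. An element of finite order has a positive power equal to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Finite generation up to roots passes to quotients, and it fails for abelian groups of infinite rational rank. A finitely generated subgroup of $\mathrm{PSL}_n(K)$ lies in the image of $\mathrm{SL}_n(R)$ for a finitely generated subring $R\subseteq K$. If $K$ were integral over $R$, then $R$ would be a field, and hence finite. So some $\lambda\in K$ is not integral over $R$, and no positive power of the image of $\mathrm{diag}(\lambda,\lambda^{-1},1,\ldots,1)$ lies in that subgroup. This gives (1). Parts (2) and (3) follow from Theorem \ref{more}(1) and Theorem \ref{more}(2), respectively.
\end{proof}

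\section{Free products with a generic action}\label{sfree}

Let $\Gamma=G_0*G_1$, where both factors are nontrivial. Let $\Gamma_i$ consist of $1$ and all reduced words whose first letter is in $G_i$. Recall that $\Gamma$ is the edge set of a tree whose vertices are the left cosets of $G_0$ and of $G_1$, with the edge $g$ joining $gG_0$ to $gG_1$. The set $g\Gamma_i$ consists of $g$ and the edges on the side of $gG_i$. In particular,
\begin{equation}\label{branch}
\Gamma=\bigsqcup_{a\in G_i}a\Gamma_{1-i},
\end{equation}
and every vertex other than $G_i$ is contained in one of the sets on the right.

Let $Y_i\subseteq\Sigma^{G_i}$, for $i=0,1$, be subshifts in each of which every symbol of $\Sigma$ appears. We write
\[
Y_0*Y_1=Y_0\up\cap Y_1\up\subseteq\Sigma^\Gamma.
\]
By filling in the cosets one at a time, moving away from $G_i$, we see that every point of $Y_i$ extends to a point of $Y_0*Y_1$. The extensions to the different branches in \eqref{branch} can be chosen independently.

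The following recoding is standard.

\begin{lemma}\label{recode}
Suppose that $G_0$ and $G_1$ are finitely generated. Let $Y$ be an SFT over $\Gamma$ and let $E\subseteq\Gamma$ be finite. There is a finite $F\supseteq E$ such that the map $y\mapsto\hat y$, where $\hat y(g)=(g^{-1}y)|F$, carries $Y$ isomorphically onto $Y_0*Y_1$ for some SFTs $Y_0$ and $Y_1$ with alphabet $\Sigma=Y|F$.
\end{lemma}

\begin{proof}
Choose finite symmetric generating sets $S_i$ of $G_i$. Let $F$ be a ball about $1$ in the resulting word metric that contains $E$ and a window of $Y$. Let $Y_i$ consist of all $u\in\Sigma^{G_i}$ with $u(g)(sf)=u(gs)(f)$ whenever $s\in S_i$ and $f,sf\in F$.

Every $\hat y$ obeys these rules, so all symbols appear in each $Y_i$. Conversely, if $u\in Y_0*Y_1$, then induction on the length of $f$ gives $u(g)(f)=u(gf)(1)$ for $f\in F$. Thus $u=\hat y$, where $y(g)=u(g)(1)$, and $y\in Y$ because $F$ contains a window.
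\end{proof}

Applying Lemma \ref{recode} to a witness, we may assume that any given isolating pair over $\Gamma$ has the form $(Y_0*Y_1,\phi)$ and has witness $\{1\}$. We call such a pair \emph{normalized}.

We first prove that the conditions in Theorem \ref{free} are necessary.

\begin{proposition}\label{necessary}
If $\Gamma$ has a generic action, then $G_0$ is finitely generated, has a generic action, and has a special symbol. The same holds for $G_1$.
\end{proposition}

\begin{proof}
By symmetry, each assertion needs to be proved only for $G_0$.

{\bf Finite generation.} If $G_0$ is not finitely generated, then any finitely generated $H\leq\Gamma$ lies in $H_0*G_1$ for a proper subgroup $H_0$ of $G_0$. For $a\in G_0\setminus H_0$ and $b\in G_1\setminus\{1\}$, no positive power of $ab$ lies in $H$. This contradicts Theorem \ref{roots}. So both factors are finitely generated, and Lemma \ref{recode} is available.

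{\bf Generic action.} Let $X_0$ be a subshift over $G_0$ and let $F\subseteq G_0$ be finite. Take a normalized isolating pair $(Y_0*Y_1,\phi)$ whose image has the same patterns on $F$ as $X_0\up$. Then $\phi(Y_0)|F=X_0|F$. If $Y_0'\subseteq Y_0$ is a subshift in which all symbols appear, then
\[
\phi(Y_0')=\phi(Y_0'*Y_1)|G_0=\phi(Y_0*Y_1)|G_0=\phi(Y_0).
\]
So $(Y_0,\phi)$ is isolating, and Theorem \ref{doucha} applies.

{\bf Special symbol.} Let $t\in\Gamma$ have infinite order. Consider the SFT of all $w\in\{0,1\}^\Gamma$ such that $w(g)=1$ implies $w(gt)=1$. It contains a point with $w(1)=0$ and $w(t)=1$, and every such point has an infinite orbit. By Theorem \ref{doucha}, there is therefore a normalized isolating pair $(Y,\phi)$, with $Y=Y_0*Y_1\subseteq\Sigma^\Gamma$, such that $X=\phi(Y)$ is infinite.

For $b\in\Sigma$ let
\[
P(b)=\{\phi(y)|\Gamma_1\colon y\in Y,\ y(1)=b\}.
\]
For any $a\in G_1\setminus\{1\}$ we have $\Gamma=\Gamma_1\cup a\Gamma_1$. Since $X$ is infinite, so is $X|\Gamma_1$. Hence $P(d)$ is infinite for some $d\in\Sigma$. We show that $d$ is a special symbol of $Y_0$.

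For each $b$ and $i$ choose $c_i(b)\in Y_i$ with $c_i(b)(1)=b$. Define $\tau_i(b)\in\Sigma^{\Gamma_i}$ by recursion on the length of reduced words: $\tau_i(b)(1)=b$ and
\[
\tau_i(b)(ag)=\tau_{1-i}\bigl(c_i(b)(a)\bigr)(g)
\quad\text{for }a\in G_i\setminus\{1\},\ g\in\Gamma_{1-i}.
\]
Together, $\tau_0(b)$ and $\tau_1(b)$ form a point $y_b\in Y$ with $y_b(1)=b$. Let $\mathcal C=\{\tau_1(b)\colon b\in\Sigma\}$. Call $g\in\Gamma$ \emph{exceptional} for $y\in Y$ if $(g^{-1}y)|\Gamma_1\notin\mathcal C$. As $\mathcal C$ is finite, this is an open condition on $y$.

Let $Y'$ be the set of $y\in Y$ for which every left coset of $G_0$ contains at most one exceptional element. This set is closed and invariant. A reduced word that ends with a letter of $G_0$ is not exceptional for $y_b$, and all but one of the elements of each left coset of $G_0$ end with such a letter. So $Y'$ contains every $y_b$. All symbols therefore appear in $Y'$, and $\phi(Y')=X$.

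Suppose now that a point of $Y_0$ takes the value $d$ at distinct $a,a'\in G_0$. Choose $u\in P(d)\setminus\phi(\mathcal C)$. By the independence of the branches in \eqref{branch}, this point extends to some $y\in Y$ such that
\[
(a^{-1}\phi(y))|\Gamma_1=(a'^{-1}\phi(y))|\Gamma_1=u.
\]
Both $a$ and $a'$ are exceptional for every $y'\in Y$ with $\phi(y')=\phi(y)$. Thus $\phi(y)\notin\phi(Y')$, a contradiction.
\end{proof}

For the converse we build subshifts that are determined in every direction of the tree except at most one. This follows the idea behind the structures in \cite{Kw}, in which each point is outgoing for exactly one generator or inverse generator, and behind the construction for finite and cyclic factors in \cite{D}. The next lemma supplies what is needed for general factors.

We say that a configuration with values in $\Sigma\times\{0,1\}$ is \emph{marked at $g$} if its second coordinate at $g$ is $1$.

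\begin{lemma}\label{rooted}
Let $G$ have a generic action and a special symbol. Let $Z\subseteq\Sigma^G$ be an SFT in which every symbol appears. There is an isolating pair $(W,\psi)$ with $\psi(W)\subseteq Z\times\{0,1\}^G$ such that:
\begin{enumerate}
\item every point of $\psi(W)$ is marked at no more than one element;
\item for every $b\in\Sigma$, exactly one point of $\psi(W)$ has the value $(b,1)$ at $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be a special symbol of an SFT $U$. Apply Theorem \ref{doucha} to the SFT $Z\times U$, and then replace $d$ by $1$ and the other symbols of $U$ by $0$. We get an isolating pair $(Y,\chi)$ such that $\chi(Y)\subseteq Z\times\{0,1\}^G$ satisfies (1) and every $(b,1)$ appears in $\chi(Y)$.

Let $E$ be a witness, and choose $y_1,\ldots,y_r\in Y$ whose restrictions to $E$ exhaust $Y|E$. Applying the definition of an isolating pair to the union of their orbit closures shows that the orbits of $\chi(y_1),\ldots,\chi(y_r)$ have dense union in $\chi(Y)$. The points marked at $1$ form a clopen subset of $\chi(Y)$, and by (1) this subset meets each orbit at most once. So it is finite.

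For each $b$ choose $x_b\in\chi(Y)$ with $x_b(1)=(b,1)$. Choose a finite $F\ni 1$ on which the finitely many points marked at $1$ have distinct restrictions. Let $Y'$ consist of all $y\in Y$ such that, whenever $\chi(y)$ is marked at $g$, one of the patterns $x_b|F$ appears in $\chi(y)$ at $g$. This is an SFT. By (1), it contains every $y\in Y$ with $\chi(y)=x_b$. So the points of $\chi(Y')$ marked at $1$ are exactly the $x_b$.

Finally, apply Theorem \ref{doucha} to $Y'$. We get an isolating pair $(W,\phi)$ such that $\phi(W)\subseteq Y'$ and every symbol that appears in $Y'$ appears in $\phi(W)$. The pair $(W,\chi\circ\phi)$ is as required.
\end{proof}

\begin{proposition}\label{sufficient}
Suppose that $G_0$ and $G_1$ are finitely generated, have generic actions, and have special symbols. Then $\Gamma$ has a generic action and a special symbol.
\end{proposition}

\begin{proof}
We verify the criterion in Theorem \ref{doucha}. Given a subshift over $\Gamma$ and a finite set $F$, pass to an SFT with the same patterns on $F$, and recode it by Lemma \ref{recode}. It is then enough to show the following: for SFTs $Z_i\subseteq\Sigma^{G_i}$ in which all symbols appear, there is an isolating pair $(W,\phi)$ such that $\phi(W)\subseteq Z_0*Z_1$ and all symbols appear in $\phi(W)$.

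Take $(W_i,\psi_i)$ for $Z_i$ from Lemma \ref{rooted}, with a witness $E_i\ni1$. Let $W$ be the set of all $w=(w_0,w_1)\in W_0\up\times W_1\up$ such that, at every $g\in\Gamma$:
\begin{enumerate}
\item[(a)] $\psi_0(w_0)$ and $\psi_1(w_1)$ have the same $\Sigma$-coordinate;
\item[(b)] at least one of $\psi_0(w_0)$ and $\psi_1(w_1)$ is marked.
\end{enumerate}
These are local rules. Let $\phi(w)$ be the common $\Sigma$-coordinate, so that $\phi(W)\subseteq Z_0*Z_1$. Call $g$ \emph{$i$-marked} if $\psi_i(w_i)$ is marked at $g$, and call it a \emph{root} if it is both $0$-marked and $1$-marked.

\medskip
{\bf Claim 1.} Every $u\in W_i$ equals $w_i|G_i$ for some $w\in W$. If $\psi_i(u)$ is marked at $a$, we can arrange that $a$ is a root.

\smallskip
Fill in the vertices of the tree in order of their distance from $G_i$. Suppose that a new vertex $gG_j$ is reached through the edge $g$, which already carries the $\Sigma$-coordinate $b$. By Lemma \ref{rooted}(2) we can place on $gG_j$ a point of $W_j$ whose image has the value $(b,1)$ at $g$. Then (a) and (b) hold at every edge, and the second assertion holds by construction.

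In particular, $W$ is an SFT and all symbols of $\Sigma$ appear in $\phi(W)$.

\medskip
{\bf Claim 2.} If $g$ is $i$-marked in $w\in W$, then $\phi(w)|g\Gamma_i$ is determined by $\phi(w)(g)$, and $g\Gamma_i$ contains no root other than possibly $g$.

\smallskip
By Lemma \ref{rooted}(2), the symbol $\phi(w)(g)$ determines $\psi_i(w_i)$ on $gG_i$. By Lemma \ref{rooted}(1), the other elements of $gG_i$ are not $i$-marked. So they are not roots, and by (b) they are $(1-i)$-marked. Now use induction on the length of reduced words.

\medskip
Since $\Gamma=g\Gamma_0\cup g\Gamma_1$, Claim 2 shows that a point of $W$ has at most one root. Roots do occur, by Claim 1. So $\Gamma$ has a special symbol.

It remains to show that $E=E_0\cup E_1$ is a witness for $(W,\phi)$. Let $W'\subseteq W$ be a subshift with $W'|E=W|E$. By Claim 1, the set $\{w'_i|G_i\colon w'\in W'\}$ is a subshift of $W_i$ with the same patterns on $E_i$ as $W_i$. As $(W_i,\psi_i)$ is isolating, we get
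\begin{equation}\label{full}
\{\psi_i(w_i')|G_i\colon w'\in W'\}=\psi_i(W_i).
\end{equation}
Take $w\in W$. We show that $\phi(w)\in\phi(W')$.

{\bf Case 1.} The point $w$ has a root $g$. There is $w'\in W'$ with $w'(g)=w(g)$. Applying Claim 2 for both values of $i$ gives $\phi(w')=\phi(w)$.

{\bf Case 2.} The point $w$ has no root. Let $F\subseteq\Gamma$ be the edge set of a finite subtree. Direct each $g\in F$ towards the vertex $gG_i$ for which $g$ is $i$-marked. The subtree has more vertices than edges, so one of its vertices has no incoming edge. After translating $w$ and $F$, we may assume that this vertex is $G_i$. Then no element of $F\cap G_i$ is $i$-marked, and
\[
F\subseteq\bigcup_{a\in F\cap G_i}a\Gamma_{1-i}.
\]
By \eqref{full}, there is $w'\in W'$ such that $\psi_i(w'_i)$ and $\psi_i(w_i)$ agree on $G_i$. Each $a\in F\cap G_i$ is then $(1-i)$-marked in both $w$ and $w'$, and carries the same $\Sigma$-coordinate in both. By Claim 2, $\phi(w')|F=\phi(w)|F$. Every finite subset of $\Gamma$ lies in such an $F$, and $\phi(W')$ is closed. Therefore $\phi(w)\in\phi(W')$.
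\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Combine Propositions \ref{necessary} and \ref{sufficient}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{freecor}]
By \cite{KR} and Theorem \ref{free}, every $F_m$ has a generic action and a special symbol. So whether $G*F_m$ has a generic action depends only on $G$, which gives (1).

For (2), we use the following observation from \cite{ABS}. Suppose that $G$ has a special symbol $d$. A word $v$ is nontrivial in $G$ exactly when no configuration of the corresponding SFT has $d$ at both $1$ and $v$. By compactness, this is witnessed by finitely many relations of $G$. So if $G$ is recursively presented, both the trivial and the nontrivial words can be enumerated, and the word problem is solvable. Now apply Theorem \ref{free}.
\end{proof}

\end{document}
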